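\documentclass[12pt]{amsart}
\usepackage{amssymb, amsthm, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newcommand{\adh}{\operatorname{adh}}
\newcommand{\OO}{\mathcal{O}}
\newenvironment{claimproof}{\begin{proof}[Proof of Claim]\renewcommand{\qedsymbol}{$\triangle$}}{\end{proof}}

\title{Long Menger games and cardinal bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We settle two problems about game-theoretic versions of Arhangel'skii's inequality. 1) A Hausdorff space with points $G_\delta$ on which player two wins the Menger game of length $\omega_1$ has cardinality at most $2^{\aleph_1}$, and this bound is attained in ZFC. Hence a question of Aurichi and Bella has a positive answer if and only if $2^{\aleph_0}=2^{\aleph_1}$. If the space is also Lindel\"of or first-countable, its cardinality is at most $2^{\aleph_0}$. 2) Player two can win the weak Menger game on regular first-countable spaces whose size exceeds any given non-measurable cardinal. This solves a problem of Aurichi, Bella and Spadaro.
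\end{abstract}

\maketitle

\section{Introduction}

Several cardinal inequalities that resist proof for a covering property become theorems once that property is replaced by a winning strategy in a game of length $\omega_1$. The first results of this kind concern games in which the second player takes one set from each open cover. The corresponding problems for games in which finitely many sets may be taken are harder, and two of them are solved here.

Arhangel'skii proved that first-countable Lindel\"of Hausdorff spaces have cardinality at most $2^{\aleph_0}$, and asked whether it is enough for points to be $G_\delta$. Scheepers and Tall \cite{ST} obtained the bound for every space with points $G_\delta$ on which player two has a winning strategy in the Rothberger game of length $\omega_1$. That hypothesis can fail even for compact spaces, so it is natural to use the Menger game instead (see \cite{BS}). Aurichi and Bella proved the Menger version for regular spaces, first with the help of CH \cite{AB1} and later in ZFC \cite{AB2}. They also showed that it fails badly for $T_1$ spaces, and raised the question of whether it holds for Hausdorff spaces, the setting of Arhangel'skii's theorem.

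We show that the answer is independent of ZFC, and we find the exact bound. A Hausdorff space with points $G_\delta$ on which player two wins the Menger game of length $\omega_1$ has at most $2^{\aleph_1}$ points, and there is such a space with exactly $2^{\aleph_1}$ points. On the other hand, the bound $2^{\aleph_0}$ is valid for all spaces of countable closed pseudocharacter. This extends the theorem of Aurichi and Bella, and covers the Lindel\"of Hausdorff spaces of Arhangel'skii's problem.

The second problem comes from the theorem of Bell, Ginsburg and Woods \cite{BGW} that weakly Lindel\"of first-countable normal spaces have cardinality at most $2^{\aleph_0}$. Bella and Spadaro \cite{BS} proved the same bound for regular first-countable spaces on which player two wins the weak Rothberger game of length $\omega_1$. Aurichi, Bella and Spadaro \cite{ABS} extended this to Urysohn spaces. They also considered the problem of bounding the cardinality when player two only wins the weak Menger game of length $\omega_1$, and gave partial solutions. We prove that for regular spaces the only bound is the first measurable cardinal. In our examples player two wins in $\omega$ innings, with a strategy that depends only on the current cover and the number of the inning. In particular the examples are weakly Lindel\"of, so normality cannot be weakened to regularity in \cite{BGW} even in the presence of such a strategy.

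We now fix the notation for the games. Let $\OO$ be the set of open covers of a space $X$, and $\OO_D$ the set of open families with dense union. In the \emph{Menger game} $G^\kappa_{fin}(\OO,\OO)$ there is an inning for each $\alpha<\kappa$, in which player one names $\mathcal U_\alpha\in\OO$ and player two answers with a finite $\mathcal V_\alpha\subseteq\mathcal U_\alpha$. Player two wins if $\bigcup_{\alpha<\kappa}\mathcal V_\alpha\in\OO$. In the \emph{weak Menger game} $G^\kappa_{fin}(\OO,\OO_D)$ the moves are the same, and player two wins if $\bigcup_{\alpha<\kappa}\mathcal V_\alpha\in\OO_D$. The Rothberger and weak Rothberger games are obtained by requiring $|\mathcal V_\alpha|=1$. We regard a strategy for player two as a function of the sequence of covers played so far.

Regular spaces are assumed to be $T_1$. We write $L(X)$ for the Lindel\"of number and $\psi(X)$ for the pseudocharacter. The \emph{closed pseudocharacter} $\psi_c(X)$ of a Hausdorff space is the least infinite $\kappa$ such that every $x\in X$ has open neighbourhoods $V(x,\alpha)$, $\alpha<\kappa$, with $\bigcap_{\alpha<\kappa}\overline{V(x,\alpha)}=\{x\}$.

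The upper bounds are proved with elementary submodels, for which we refer to \cite{D1}. By a \emph{$\kappa$-model} we mean an elementary submodel $M$ of a sufficiently large $H(\theta)$ such that $|M|=2^\kappa$, $2^\kappa\subseteq M$, and every subset of $M$ of size at most $\kappa$ is an element of $M$. Any finitely many sets belong to a common $\kappa$-model. If $M$ is a $\kappa$-model, $S\in M$ and $|S|\le 2^\kappa$, then $S\subseteq M$.

For other terminology see \cite{E} and \cite{Je}.

\section{The problem of Aurichi and Bella on Hausdorff spaces}

In a regular space, each position of the Menger game determines a compact set, and the proof in \cite{AB2} rests on this. In a Hausdorff space we attach a filter to each position instead. Filters are allowed to be improper. The following notion is standard (see \cite{DGL}).

\begin{definition}
A filter $\mathcal F$ on a space $X$ is \emph{compactoid} if every open cover of $X$ has a finite subfamily whose union belongs to $\mathcal F$. The \emph{adherence} of $\mathcal F$ is $\adh\mathcal F=\bigcap\{\overline F:F\in\mathcal F\}$.
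\end{definition}

\begin{lemma}\label{cover}
Let $\mathcal F$ be compactoid and let $\mathcal V$ be a family of open sets covering $\adh\mathcal F$. Then the union of some finite subfamily of $\mathcal V$ belongs to $\mathcal F$.
\end{lemma}

\begin{proof}
Every $x\notin\adh\mathcal F$ has an open neighbourhood $O_x$ with $X\setminus O_x\in\mathcal F$. These sets and the members of $\mathcal V$ cover $X$, so some union $V_1\cup\dots\cup V_m\cup O_{x_1}\cup\dots\cup O_{x_n}$, with $V_i\in\mathcal V$, is in $\mathcal F$. Intersecting it with the sets $X\setminus O_{x_j}$ shows that $V_1\cup\dots\cup V_m\in\mathcal F$.
\end{proof}

The adherence need not be compact, but it is small. To see this we pass to a space of ultrafilters, as Dow and Porter \cite{DP} did for H-closed spaces. The rest of the next proof is the argument for Arhangel'skii's theorem \cite{A} on partitions of compact spaces into closed $G_\kappa$ sets.

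\begin{lemma}\label{small}
Let $X$ be a Hausdorff space with $\psi_c(X)\le\kappa$, and let $\mathcal F$ be a compactoid filter on $X$. Then $|\adh\mathcal F|\le 2^\kappa$.
\end{lemma}

\begin{proof}
Let $V(x,\alpha)$ be neighbourhoods witnessing $\psi_c(X)\le\kappa$. Let $S$ be the set of all ultrafilters on the set $X$ that extend $\mathcal F$. It is compact in the Stone topology, whose basic clopen sets are $\{u\in S:A\in u\}$ for $A\subseteq X$. Every $u\in S$ converges: otherwise the open sets not in $u$ would cover $X$, and a finite union of them would be in $\mathcal F\subseteq u$. Write $\lim u$ for the unique limit.

Take a $\kappa$-model $M$ containing $X$, its topology, $S$ and the function $V$. Let $T$ be the closure of $S\cap M$ in $S$.

\medskip
\noindent{\bf Claim.} If $u\in T$, then $\lim u\in M$.

\begin{claimproof}
Let $x=\lim u$. For every finite $a\subseteq\kappa$ the set $\bigcap_{\alpha\in a}V(x,\alpha)$ belongs to $u$, and therefore to some $u_a\in S\cap M$. The net $(u_a:a\in[\kappa]^{<\omega})$ is an element of $M$. By compactness and elementarity it has a cluster point $v\in S\cap M$. For each $\alpha$ the net is eventually in the closed set $\{w\in S:V(x,\alpha)\in w\}$, so $V(x,\alpha)\in v$. Hence $\lim v\in\bigcap_{\alpha<\kappa}\overline{V(x,\alpha)}=\{x\}$, and $x=\lim v\in M$.
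\end{claimproof}

It suffices to prove that $\adh\mathcal F\subseteq M$. Suppose that $p\in\adh\mathcal F\setminus M$, and choose $w\in S$ converging to $p$. For $u\in T$ we have $\lim u\ne p$ by the Claim, so some $W_u=V(\lim u,\alpha)$ satisfies $p\notin\overline{W_u}$. Note that $W_u\in M$, $W_u\in u$ and $W_u\notin w$. As $T$ is compact, a finite union $W$ of the sets $W_u$ belongs to every member of $T$, and in particular to every member of $S\cap M$. Since $W\in M$, elementarity implies that $W$ belongs to every member of $S$. But $W\notin w$.
\end{proof}

We can now defeat a strategy by a play all of whose moves lie in a submodel, a technique used for one-element selections in \cite{BS} and \cite{S}.

\begin{theorem}\label{bound}
Let $X$ be a Hausdorff space with $\psi_c(X)\le\kappa$. If player two has a winning strategy in $G^{\kappa^+}_{fin}(\OO,\OO)$, then $|X|\le 2^\kappa$.
\end{theorem}

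\begin{proof}
Let $\sigma$ be a winning strategy, and let $V(x,\alpha)$ witness $\psi_c(X)\le\kappa$. For a sequence $s$ of open covers of length less than $\kappa^+$ and an open cover $\mathcal U$, put
\[
A(s,\mathcal U)=\bigcup\sigma(s^\frown\langle\mathcal U\rangle).
\]
Let $\mathcal F_s$ be the filter generated by $\{A(s,\mathcal U):\mathcal U\in\OO\}$. It is compactoid, because $A(s,\mathcal U)$ is a finite union of members of $\mathcal U$.

Take a $\kappa$-model $M$ containing $X$, its topology, $\sigma$ and $V$. We show that $X\subseteq M$. Suppose that $p\in X\setminus M$.

\medskip
\noindent{\bf Claim.} For every such sequence $s\in M$ there is $\mathcal U\in\OO\cap M$ with $p\notin A(s,\mathcal U)$.

\begin{claimproof}
The set $\adh\mathcal F_s$ belongs to $M$, and by Lemma \ref{small} it is a subset of $M$. So each of its points $x$ has a neighbourhood $V(x,\alpha)\in M$ that misses $p$. By Lemma \ref{cover}, a finite union $W$ of these neighbourhoods is in $\mathcal F_s$. Since $W\in M$, elementarity gives $\mathcal U_0,\dots,\mathcal U_n\in\OO\cap M$ such that
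\[
A(s,\mathcal U_0)\cap\dots\cap A(s,\mathcal U_n)\subseteq W.
\]
As $p\notin W$, one of the covers $\mathcal U_i$ is as required.
\end{claimproof}

Choose covers $\mathcal U_\alpha\in M$, for $\alpha<\kappa^+$, by recursion. At stage $\alpha$ the sequence $s_\alpha=(\mathcal U_\beta:\beta<\alpha)$ is a subset of $M$ of size at most $\kappa$, so $s_\alpha\in M$. Use the Claim to find $\mathcal U_\alpha$ with $p\notin A(s_\alpha,\mathcal U_\alpha)$. In the resulting play, player two follows $\sigma$ and never covers $p$. This is a contradiction.
\end{proof}

Recall that $\psi_c(X)\le\psi(X)\cdot L(X)$ for every Hausdorff space. Indeed, if the right-hand side is $\kappa$, then $X\setminus\{x\}$ is a union of $\kappa$ closed sets. It is therefore covered by $\kappa$ open sets $W$ with $x\notin\overline W$, and the sets $X\setminus\overline W$ are the required neighbourhoods of $x$.

\begin{corollary}\label{continuum}
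Let $X$ be a Hausdorff space with points $G_\delta$ on which player two has a winning strategy in $G^{\omega_1}_{fin}(\OO,\OO)$.
\begin{enumerate}
\item If $X$ is Lindel\"of, first-countable or regular, then $|X|\le 2^{\aleph_0}$.
\item In every case, $|X|\le 2^{\aleph_1}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Each of the assumptions in (1) implies $\psi_c(X)=\aleph_0$, so Theorem \ref{bound} applies with $\kappa=\aleph_0$.

For (2), letting player one repeat the same cover shows that $L(X)\le\aleph_1$. Hence $\psi_c(X)\le\aleph_1$. A winning strategy of length $\omega_1$ extends trivially to one of length $\omega_2$, so Theorem \ref{bound} applies with $\kappa=\aleph_1$.
\end{proof}

The regular case of (1) is the theorem of \cite{AB2}. We next show that (2) cannot be improved. We start from a compact space made by attaching Cantor sets to the nodes of a tree, in the spirit of Fedorchuk's resolutions and of Dow's construction in \cite{D2}.

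\begin{lemma}\label{compact}
There is a zero-dimensional compact Hausdorff space $K$ of cardinality $2^{\aleph_1}$ that is covered by closed $G_\delta$ sets of cardinality $\aleph_1$.
\end{lemma}

\begin{proof}
Let $T$ be the tree of binary sequences of length at most $\omega_1$. Call the sequences of length $\omega_1$ \emph{branches}. For incomparable $s,t\in T$, let $\Delta(s,t)$ be the first coordinate at which they differ. Fix distinct points $c_\xi$, $\xi<\omega_1$, of the Cantor set $C$, and let $K=T\times C$ as a set. Then $|K|=2^{\aleph_1}$.

For $s\in T$ of successor length, let $N_s=\{(t,c)\in K:s\subseteq t\}$. For a branch $b$, define $f_b\colon K\to C$ by
\[
f_b(t,c)=\begin{cases}c&\text{if }t\subseteq b,\\ c_{\Delta(t,b)}&\text{otherwise.}\end{cases}
\]
Give $K$ the coarsest topology in which every $N_s$ is clopen and every $f_b$ is continuous. It is zero-dimensional. Points with different first coordinates are separated by some $N_s$, and distinct points with the same first coordinate $t$ are separated by any $f_b$ with $t\subseteq b$. So $K$ is Hausdorff.

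\medskip
\noindent{\bf Claim.} $K$ is compact.

\begin{claimproof}
Let $u$ be an ultrafilter on $K$. The nodes $s$ with $N_s\in u$ form a chain; let $t$ be their union. For $s$ of successor length, $N_s\in u$ if and only if $s\subseteq t$. Choose a branch $b\supseteq t$, and let $c$ be the limit of $f_b$ along $u$. To prove that $u$ converges to $(t,c)$, it remains to check that $f_{b'}$ tends to $f_{b'}(t,c)$ along $u$ for every branch $b'\ne b$. Put $\eta=\Delta(b,b')$, $s=b\restriction(\eta+1)$ and $s'=b'\restriction(\eta+1)$.

If $t\not\subseteq b'$, then $s\subseteq t$. So $N_s$ is in $u$ and contains $(t,c)$, and $f_{b'}$ is constant on $N_s$.

If $t\subseteq b'$, then neither $s$ nor $s'$ is contained in $t$. So the set $K\setminus(N_s\cup N_{s'})$ is in $u$ and contains $(t,c)$. On this set $f_{b'}$ agrees with $f_b$, which tends to $c=f_b(t,c)$.
\end{claimproof}

For a branch $b$ and $c\in C$, let $Z(b,c)=\{(t,c):t\subseteq b\}$. These sets have cardinality $\aleph_1$ and cover $K$. If $c$ is none of the points $c_\xi$, then $Z(b,c)=f_b^{-1}(c)$. If $c=c_\xi$, then $Z(b,c)=f_b^{-1}(c)\setminus N_s$, where $s=(b\restriction\xi)^\frown\langle1-b(\xi)\rangle$. In both cases $Z(b,c)$ is a closed $G_\delta$ set.
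\end{proof}

\begin{theorem}\label{example}
There is a Hausdorff space $X$ with points $G_\delta$ such that $|X|=2^{\aleph_1}$ and player two has a winning strategy in $G^{\omega_1}_{fin}(\OO,\OO)$. Moreover, any two points of $X$ are separated by a clopen set, and the strategy selects a single set in every inning after the first.
\end{theorem}

\begin{proof}
Let $K$ be as in Lemma \ref{compact}. For $z\in K$ choose a closed $G_\delta$ set $Z_z\ni z$ of cardinality $\aleph_1$, and put $O_z=(K\setminus Z_z)\cup\{z\}$. Let $X$ be the set $K$ with the topology generated by the open sets of $K$ and all the sets $O_z$. Clopen sets of $K$ separate the points of $X$. Since $\{z\}=Z_z\cap O_z$, points of $X$ are $G_\delta$.

If $z\in O_y$ and $z\ne y$, then $K\setminus Z_y$ is an open subset of $K$ that contains $z$ and lies inside $O_y$. It follows that the sets $V\cap O_z$, with $V$ an open neighbourhood of $z$ in $K$, form a local base at $z$ in $X$.

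Let $\mathcal U_0$ be the first move of player one. For each $z$ choose $U_z\in\mathcal U_0$ and an open neighbourhood $V_z$ of $z$ in $K$ with $V_z\cap O_z\subseteq U_z$. By compactness of $K$ there is a finite set $F$ with $K=\bigcup_{z\in F}V_z$. Player two answers with $\{U_z:z\in F\}$. The points not yet covered all lie in $\bigcup_{z\in F}Z_z$, a set of cardinality $\aleph_1$. Player two enumerates this set as $\{x_\alpha:0<\alpha<\omega_1\}$, and in inning $\alpha$ picks a set containing $x_\alpha$. This strategy is winning.
\end{proof}

Corollary \ref{continuum} and Theorem \ref{example} together answer the question of Aurichi and Bella.

\begin{corollary}
The following are equivalent.
\begin{enumerate}
\item Every Hausdorff space with points $G_\delta$ on which player two has a winning strategy in $G^{\omega_1}_{fin}(\OO,\OO)$ has cardinality at most $2^{\aleph_0}$.
\item $2^{\aleph_0}=2^{\aleph_1}$.
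\end{enumerate}
In particular, (1) fails under CH and holds under $MA_{\omega_1}$.
\end{corollary}

\begin{question}
Can first-countability be replaced by countable tightness in Corollary \ref{continuum}(1)?
\end{question}

\section{The cardinality problem for the weak Menger game}

A set is \emph{non-measurable} if every non-principal ultrafilter on it contains a decreasing sequence of sets with empty intersection. Equivalently, its cardinality is below the first measurable cardinal, if there is one. By Ulam's theorem the power set of a non-measurable set is non-measurable (see \cite{Je}). Such sequences have been used before to build large spaces with weak covering properties, for instance by Bella and Yaschenko \cite{BY} and in the $T_1$ example of \cite{AB2}. Here we use them to obtain zero-dimensional spaces.

\begin{theorem}\label{weak}
For every infinite non-measurable cardinal $\kappa$ there is a first-countable zero-dimensional Hausdorff Baire space $X$ such that $|X|\ge\kappa$ and player two has a winning strategy in $G^\omega_{fin}(\OO,\OO_D)$. The strategy depends only on the number of the inning and on the cover played in that inning.
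\end{theorem}

\begin{proof}
We define sets $G_0\subseteq G_1\subseteq\cdots$ and families $C_0\subseteq C_1\subseteq\cdots$, where $C_n$ consists of non-empty finite subsets of $G_n$. Let $G_0=\kappa$, and let $C_0$ be the family of its singletons.

Given $G_n$ and $C_n$, put
\[
D_n=\{c\in C_n:|c|\le n+1\}.
\]
Let $E_n$ be the set of all pairs $e=(n,(A^e_k)_{k<\omega})$ such that:
\begin{enumerate}
\item[(a)] $A^e_0\supseteq A^e_1\supseteq\cdots$ are non-empty subsets of $D_n$;
\item[(b)] for every $g\in G_n$ there is $k$ such that $g$ belongs either to all members of $A^e_k$ or to none of them.
\end{enumerate}
Form $G_{n+1}$ by adding to $G_n$ distinct new elements $g_{e,k}$, for $e\in E_n$ and $k<\omega$. Let
\[
C_{n+1}=C_n\cup\bigl\{c\cup\{g_{e,0},\dots,g_{e,k}\}:e\in E_n,\ k<\omega,\ c\in A^e_k\bigr\}.
\]
Since $|G_{n+1}|\le 2^{|G_n|}$, every $G_n$ is non-measurable.

Put $G=\bigcup_nG_n$ and $C=\bigcup_nC_n$. If $c\in C_{m+1}$, then $c\cap G_m\in C_m$. It follows that $c\cap G_n\in C_n$ for all $c\in C$ and all $n$. Applying this with $n+1$ in place of $n$ gives:
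\begin{enumerate}
\item[$(*)$] if $c\in C$, $e\in E_n$ and $g_{e,k}\in c$, then $c\cap G_n\in A^e_k$, and $c\cap(G_{n+1}\setminus G_n)=\{g_{e,0},\dots,g_{e,l}\}$ for some $l\ge k$.
\end{enumerate}

Identify the power set of $G$ with the Cantor cube $2^G$, and let $Z$ be the closure of $C$. Let $X$ be the subspace of all points of countable character in $Z$. It is first-countable, zero-dimensional and Hausdorff.

For $e\in E_n$, let $r_e$ be the set of those $g\in G_n$ that belong to all members of some $A^e_k$. Define
\[
x_e=r_e\cup\{g_{e,k}:k<\omega\},\qquad B_{e,k}=\{z\in Z:g_{e,k}\in z\}.
\]
The sets $B_{e,k}$ are clopen in $Z$ and non-empty, and by $(*)$ they decrease with $k$.

\medskip
\noindent{\bf Claim 1.} The point $x_e$ is in $Z$, and $\{B_{e,k}:k<\omega\}$ is a local base at $x_e$ in $Z$. Hence $x_e\in X$.

\begin{claimproof}
We show that for every $g\in G$ there is $k$ such that each $c\in C$ containing $g_{e,k}$ agrees with $x_e$ at the coordinate $g$.

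If $g\in G_n$, this follows from (b) and $(*)$. If $g\in G_{n+1}\setminus G_n$, it follows from $(*)$: take $k=l$ when $g=g_{e,l}$, and $k=0$ otherwise.

Finally, let $g=g_{e',l}$ with $e'\in E_m$ and $m>n$. Then $g\notin x_e$. Take $k=m+1$. A set $c\in C$ containing $g_{e,k}$ has at least $m+2$ elements in $G_m$, so $c\cap G_m\notin D_m$. By $(*)$, $g\notin c$.

Since $C\cap B_{e,k}$ is dense in $B_{e,k}$, all points of $B_{e,k}$ agree with $x_e$ at $g$ for the $k$ just found. Thus the decreasing sequence of non-empty sets $B_{e,k}$ converges to $x_e$ in $2^G$. So $x_e\in Z$. As $x_e$ contains every $g_{e,k}$, each $B_{e,k}$ is a neighbourhood of $x_e$.
\end{claimproof}

For $c\in D_n$, put $[c]_n=\{z\in Z:z\cap G_n=c\}$. Let $e(n,c)$ be the member of $E_n$ given by the constant sequence with value $\{c\}$. By $(*)$ and the density of $C$,
\begin{equation}\label{constant}
x_{e(n,c)}\in B_{e(n,c),0}\subseteq[c]_n.
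\end{equation}
A non-empty open set $O\subseteq Z$ contains a basic neighbourhood of some $c\in C$, and this neighbourhood involves only finitely many coordinates. Therefore, for this $c$,
\begin{equation}\label{pibase}
c\in D_n\quad\text{and}\quad[c]_n\subseteq O\qquad\text{for all sufficiently large }n.
\end{equation}
In particular, $X$ is dense in $Z$. The points $x_{e(0,\{\alpha\})}$, $\alpha<\kappa$, are distinct, so $|X|\ge\kappa$.

By \eqref{constant} and \eqref{pibase}, for each $n$ the set
\[
\Gamma_n=\bigcup\{B_{e(m,c),0}:m\ge n,\ c\in D_m\}
\]
is open and dense in $Z$. A point of $\bigcap_n\Gamma_n$ has, for each $n$, a neighbourhood on which all coordinates in $G_n$ are constant, and so it has countable character. Thus $X$ contains a dense $G_\delta$ subset of the compact space $Z$, and $X$ is Baire.

\medskip
\noindent{\bf Claim 2.} For every ultrafilter $u$ on $D_n$ there is $e\in E_n$ such that $A^e_k\in u$ for all $k$.

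\begin{claimproof}
Write each $c\in D_n$ as $\{h_0(c),\dots,h_n(c)\}$, allowing repetitions. For $i\le n$, let $u_i$ be the image of $u$ under $h_i\colon D_n\to G_n$. If $u_i$ is principal, concentrated at $\gamma_i$, put $S_{i,k}=\{\gamma_i\}$ for all $k$. Otherwise use non-measurability to choose a decreasing sequence $S_{i,k}\in u_i$, $k<\omega$, with empty intersection. The sets
\[
A_k=\{c\in D_n:h_i(c)\in S_{i,k}\text{ for all }i\le n\}
\]
belong to $u$ and satisfy (a). If $g$ is one of the points $\gamma_i$, it belongs to every member of $A_0$. Any other $g\in G_n$ lies outside $\bigcup_{i\le n}S_{i,k}$ for some $k$, and then belongs to no member of $A_k$. So (b) holds too.
\end{claimproof}

\noindent{\bf Claim 3.} For every $n$, each open cover $\mathcal U$ of $X$ has a finite subfamily whose union meets $[c]_n$ for every $c\in D_n$.

\begin{claimproof}
For $e\in E_n$, use Claim 1 to choose $U_e\in\mathcal U$ and $k(e)<\omega$ with $B_{e,k(e)}\cap X\subseteq U_e$. By Claim 2, every ultrafilter on $D_n$ contains one of the sets $A^e_{k(e)}$. Hence there is a finite $F\subseteq E_n$ with $D_n=\bigcup_{e\in F}A^e_{k(e)}$. We check that $\{U_e:e\in F\}$ works.

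Let $c\in D_n$, and pick $e\in F$ with $c\in A^e_{k(e)}$. The set $c'=c\cup\{g_{e,0},\dots,g_{e,k(e)}\}$ is in $C_{n+1}$, and therefore in $D_m$ for some $m>n$. The point $x=x_{e(m,c')}\in X$ satisfies $x\cap G_m=c'$. So $x\in[c]_n$ and $x\in B_{e,k(e)}\cap X\subseteq U_e$.
\end{claimproof}

In inning $n$, player two answers with a finite family as in Claim 3. By \eqref{pibase}, every non-empty open subset of $X$ meets the union of the family chosen in inning $n$, for all sufficiently large $n$. So player two wins.
\end{proof}

The restriction on $\kappa$ is necessary.

\begin{proposition}\label{measurable}
Let $\mu$ be a measurable cardinal, and let $X$ be a regular first-countable space on which player two has a winning strategy in $G^{\omega_1}_{fin}(\OO,\OO_D)$. Then $|X|<\mu$.
\end{proposition}

\begin{proof}
Suppose that $|X|\ge\mu$. Fix decreasing open local bases $\{U_n(x):n<\omega\}$, and colour each pair $\{x,y\}$ by the least $n$ with $U_n(x)\cap U_n(y)=\emptyset$. The partition relation $\mu\to(\mu)^2_\omega$ yields $\mu$ pairwise disjoint non-empty open sets. By regularity we may shrink them to non-empty open sets $O_\alpha$, $\alpha<\mu$, with pairwise disjoint closures.

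Let $u$ be a non-principal $\mu$-complete ultrafilter on $\mu$, and put $I_n(x)=\{\alpha:U_n(x)\cap O_\alpha\ne\emptyset\}$. The set $\bigcap_nI_n(x)=\{\alpha:x\in\overline{O_\alpha}\}$ has at most one element, so $I_{n(x)}(x)\notin u$ for some $n(x)$. By $\mu$-completeness, any $\aleph_1$ members of the cover $\{U_{n(x)}(x):x\in X\}$ miss a common $O_\alpha$. Player one therefore wins by playing this cover in every inning.
\end{proof}

A winning strategy of length $\omega$ extends trivially to one of length $\omega_1$. So Theorem \ref{weak} and Proposition \ref{measurable} solve the problem of \cite{ABS} for regular spaces, and show that the continuum is not a bound in any larger class.

\begin{corollary}
An infinite cardinal $\kappa$ is non-measurable if and only if there is a regular first-countable space of cardinality at least $\kappa$ on which player two has a winning strategy in $G^{\omega_1}_{fin}(\OO,\OO_D)$.
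\end{corollary}

\end{document}
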